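\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{bigthm}{\sc Theorem}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{\sc Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tQ}{\tilde{\mathcal Q}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bn}{\bar\nabla}
\newcommand{\db}{\bar\partial}
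\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\title[Equivalence of quotient Hilbert modules]{Equivalence of quotient Hilbert modules:\\ the optimal order of localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B13, 46E22, 47B32, 32L05, 53C07}
\keywords{Hilbert modules, Localization, Jet bundles, Curvature, Cowen--Douglas class}

\begin{document}

\begin{abstract}
Let $\cQ$ be a quotient of a rank $r$ Hilbert module of holomorphic functions, carried with multiplicity $k$ by an irreducible analytic set $\cZ$ of positive dimension. The submodule may be defined by any primary ideal or subsheaf. We show that $\cQ$ is determined by the unitary equivalence classes of its finite dimensional localizations at the points of $\cZ$, of order $\max\{k,2\}$ if $r=1$ and of order $\max\{k,2\}+\lceil r/2\rceil$ if $r\ge2$. This order is best possible for every $r$ and $k$. We also give an equivalent set of curvature invariants. For finitely many components, embedded or not, the same orders suffice if one localizes simultaneously at one point of each. For the zero submodule and $r\geq 2$, the result replaces the order $r+1$ in the theorem of Cowen and Douglas by the optimal order $\lceil r/2\rceil+2$.
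\end{abstract}

\maketitle

\section{Introduction}

An operator with an analytic family of eigenvalues gives rise to a family of matrices, its restrictions to the generalized eigenspaces. How much of the operator do these matrices remember? Cowen and Douglas \cite[Theorem 1.6]{CD} proved that an operator $T$ in the class ${\rm B}_r(\Omega)$ is determined, up to unitary equivalence, by the unitary equivalence classes of its restrictions to the spaces $\ker(T-w)^{r+1}$, $w\in\Omega$. No relation is required between the unitaries at different points. Versions for several variables and for Hilbert modules are in \cite{CD85,XCD}. As far as we know, $r+1$ has remained the best general bound on the order.

Now let $\cM$ be a Hilbert module of holomorphic functions on a domain $\Omega\subseteq\C^m$, let $\cM_0$ be a submodule, and put $\cQ=\cM\ominus\cM_0$. Douglas and Misra \cite[Theorem 1]{DM} classified these quotients when $\cM$ has rank one and $\cM_0$ consists of the functions vanishing to order $k$ on a smooth connected hypersurface. Their invariants, obtained from the jet construction of \cite{DMV}, are derivatives of the logarithm of the reproducing kernel. In \cite[\S 8.2]{DM} they left open the description of a complete set of operator theoretic invariants, and suggested that the restrictions to generalized eigenspaces should provide one.

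The classification was extended to higher rank by L.~Chen and Douglas \cite{LCD}, and to higher rank and codimension by Deb \cite{Deb}. L.~Chen \cite{LC} gave a tensorial treatment and related it to Specht's invariants. In these works the submodule is defined by vanishing to a fixed order along a submanifold. For rank greater than one, the criteria of \cite{LCD,Deb} ask for a holomorphic isometry of bundles along the submanifold, or for a single unitary relating two normalized frames along it.

In this paper we allow submodules defined by any finite primary decomposition. We show that the quotient is determined by pointwise, finite dimensional data, and we find the exact order of localization that is needed. It depends only on the rank and on the exponent of each component. The dependence on the rank is about half of that in the Cowen--Douglas theorem, so the result improves that theorem for every $r\ge4$.

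The main step is a rigidity theorem for connections, proved in Section 5. Its starting point, the chain of $*$-algebras generated by covariant derivatives of the curvature, is taken from \cite{CD,CD85}. The gain comes from a dichotomy. When one more holomorphic and one more anti-holomorphic derivative are allowed, a sub-bundle on which the algebra acts by scalars either loses two dimensions, or becomes holomorphic or anti-holomorphic. In the second case a Frenet frame argument in the manner of Calabi \cite{Cal} shows that no further derivatives are needed there.

The results are stated in Section 2. Sections 3 and 4 contain the constructions, and Section 6 the proofs of the equivalence theorems. Optimality is proved in Section 7.

\section{Main Results}

\subsection{}
Let $\Omega\subseteq\C^m$ be a bounded domain. The algebra $\cA$ may be either $\C[z]$ or $\cA(\Omega)$, the uniform closure of the functions holomorphic near $\overline\Omega$. We write $\cO$ for the sheaf of holomorphic functions, $\mm_w$ for the maximal ideal of $\cO_w$, and $\cA^N_w$ for the ideal of those $f\in\cA$ whose germ lies in $\mm_w^N$. Square brackets around a set of vectors denote its closed linear span. Submodules are closed, and an \emph{isomorphism} of Hilbert modules, written $\cong$, is a unitary module map.

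\begin{Definition}
Let $\cM$ be a Hilbert space of $\C^r$-valued holomorphic functions on $\Omega$ on which the point evaluations and the multiplications $M_f$, $f\in\cA$, are bounded. We call $\cM$ \emph{locally free of rank $r$} if, for all $w$ and $N$, the Taylor map $\cM\to(\cO_w/\mm_w^N)^r$ is onto and has kernel $[\cA_w^N\cM]$.
\end{Definition}

This class contains the quasi-free modules used in \cite{DM} and the modules of the Cowen--Douglas class; see \S\ref{classes}. A closed subspace invariant under all $M_f^*$ is regarded as a module by compression. For a quotient $\cQ=\cM\ominus\cM_0$, the \emph{localization of order $N$ at $w$} is the finite dimensional module
$$
\cQ_w^N=\cQ\ominus[\cA_w^N\cQ].
$$
If $\cA=\C[z]$, it is the joint kernel in $\cQ$ of the operators $M_{(z-w)^\alpha}^*$, $|\alpha|=N$.

\begin{Definition}
Let $\cZ_1,\dots,\cZ_p$ be distinct irreducible analytic subsets of $\Omega$, and let $k_1,\dots,k_p\ge1$. We say that $\cQ$ is \emph{carried by} $\sum k_i\cZ_i$ if, for every choice of non-empty relatively open sets $U_i\subseteq\cZ_i$, the spaces $\cQ_w^{k_i}$, with $w\in U_i$ and $1\le i\le p$, span a dense subspace of $\cQ$.
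\end{Definition}

The sets $\cZ_i$ may be singular, and they may meet or contain one another. The definition covers the following cases; see \S\ref{carried}.
\begin{enumerate}
\item[(a)] $\cM_0$ consists of the functions vanishing to order $k_i$ at every point of $\cZ_i$, for each $i$. This includes the quotients of \cite{DM,LCD,Deb}. Taking $p=1$, $\cZ_1=\Omega$ and $k_1=1$ gives $\cQ=\cM$.
\item[(b)] $\cM_0$ consists of the elements of $\cM$ that are sections of $\cN_1\cap\dots\cap\cN_p$. Here $\cN_i\subseteq\cO^r$ is coherent, and $\cO^r/\cN_i$ has support $\cZ_i$, has no embedded components, and is annihilated by the $k_i$-th power of the ideal of $\cZ_i$.
\end{enumerate}

Put
$$
s(1)=0,\qquad s(r)=\lceil r/2\rceil\quad(r\ge2),\qquad N(r,k)=\max\{k,2\}+s(r).
$$

\begin{bigthm}\label{main}
Let $\cQ$ and $\tQ$ be quotients of locally free modules of rank at most $r$, both carried by $\sum_{i=1}^pk_i\cZ_i$. Put $N_i=N(r,k_i)$. Then $\cQ\cong\tQ$ if and only if
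$$
\cQ_{w_1}^{N_1}+\dots+\cQ_{w_p}^{N_p}\ \cong\ \tQ_{w_1}^{N_1}+\dots+\tQ_{w_p}^{N_p}
$$
for each $(w_1,\dots,w_p)$ in some non-empty open subset of $\cZ_1\times\dots\times\cZ_p$.
\end{bigthm}

The sums are taken inside $\cQ$ and $\tQ$ and need not be orthogonal. When $p>1$, localizations at single points do not suffice in general, whatever their order (Proposition \ref{onepoint}).

\subsection{}\label{systems}
To state the geometric form of the theorem, let $Y$ be a ball in $\C^d$. A \emph{system} over $Y$ is a hermitian holomorphic vector bundle $E$ together with an indexed family, possibly infinite, of smooth endomorphisms $S_\lambda$. Let $\nabla_i,\bn_i$ be the components of the canonical connection $D$. They act on sections and on endomorphisms. The $\nabla_i$ commute with each other, as do the $\bn_i$, and $\cK_{il}=[\nabla_i,\bn_l]$ are the components of the curvature.

A \emph{derivative of type $(a,b)$} is obtained from one of $S_\lambda$, $S_\lambda^*$, $\cK_{il}$ by applying at most $a$ of the $\nabla_i$ and at most $b$ of the $\bn_i$, in any order. Two systems with the same index set \emph{agree to order $s$ at $w$} if some unitary $E_w\to\tilde E_w$ intertwines all corresponding derivatives of type $(s,s)$. They are \emph{equivalent} if some holomorphic isometric bundle isomorphism intertwines $S_\lambda$ and $\tilde S_\lambda$ for all $\lambda$.

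In Section 4 we attach to $\cQ$, $\cZ$ and $k$ a finite system $(E;A_{\alpha\beta},B_{\alpha l})$, with $E$ of rank at most $r$. It is defined over certain open subsets of $\cZ$, called charts.

\begin{bigthm}\label{geom}
Let $\cQ$ and $\tQ$ be quotients of locally free modules of rank at most $r$, both carried by $k\cZ$, where $\dim\cZ\ge1$. Let $Y$ be a chart for both. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cQ\cong\tQ$;
\item[(ii)] $\cQ_w^{N(r,k)}\cong\tQ_w^{N(r,k)}$ for each $w\in Y$;
\item[(iii)] the systems $(E;A_{\alpha\beta},B_{\alpha l})$ and $(\tilde E;\tilde A_{\alpha\beta},\tilde B_{\alpha l})$ agree to order $s(r)$ at each $w\in Y$.
\end{enumerate}
\end{bigthm}

A finite dimensional $*$-representation is determined by its character (Specht's criterion). Hence the traces of the words in the derivatives of type $(s(r),s(r))$ form a complete set of scalar invariants.

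\begin{bigthm}\label{sharp}
Let $\cR$ be locally free of rank one, and let $\cR\ominus\cR_0$ be carried by $k\cZ$, where $\dim\cZ\ge1$. Assume that some $f\in\cR\setminus\cR_0$ lies in $\mm_w^{k-1}$ for all $w\in\cZ$. Then for every $r\ge1$ there are two Hilbert space norms on $\cR\otimes\C^r$, equivalent to the given one, with the following property. The resulting quotients $\cQ$ and $\tQ$ by $\cR_0\otimes\C^r$ are carried by $k\cZ$ and are not isomorphic, although
$$
\cQ_w^{N(r,k)-1}\cong\tQ_w^{N(r,k)-1}\qquad\text{for every }w\in\cZ.
$$
\end{bigthm}

For example, let $\cR$ be the Bergman module of the ball in $\C^m$, $m\ge2$, let $\cR_0$ consist of the functions vanishing to order $k$ on $\{z_1=0\}$, and take $f=z_1^{k-1}$. Thus no value of $N(r,k)$ can be lowered, even for hyperplanes.

\section{Reproducing kernels and localization}

\subsection{}\label{classes}
A quasi-free module $\cM$ of rank $r$ contains $\cA\otimes\C^r$ as a dense subspace, so its Taylor maps are onto. Suppose that $h\in\cM$ vanishes to order $N$ at $w$, and that $h_n\to h$ with $h_n\in\cA\otimes\C^r$. The Taylor polynomials of degree $N-1$ of the $h_n$ tend to zero. Subtracting them shows that $h\in[\cA_w^N\cM]$. So $\cM$ is locally free.

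A tuple in the class ${\rm B}_r$ is the adjoint of the multiplication tuple on a space $\cM$ of $\C^r$-valued holomorphic functions on a small ball, in which evaluation at $w$ is onto with kernel $[\cA_w^1\cM]$, for $\cA=\C[z]$; see \cite{CD,CS}. Choose $h_1,\dots,h_r\in\cM$ whose values at $w$ form a basis. By induction on $N$,
$$
\cM=\Big\{\sum f_jh_j: f_j\in\C[z],\ \deg f_j<N\Big\}+[\cA_w^N\cM].
$$
The Taylor map is bijective on the first summand and zero on the second. So $\cM$ is again locally free.

\subsection{}
We use three standard facts from \cite{GR}. A subsheaf of $\cO^r$ generated by global sections is coherent. A coherent sheaf on a manifold is locally free off a nowhere dense analytic set. The support of a section of a coherent sheaf is analytic.

Let $\cM$ be locally free of rank $r$, with reproducing kernel $K$, and let $\cQ=\cM\ominus\cM_0$. Let $\cF$ be the quotient of $\cO^r$ by the subsheaf that $\cM_0$ generates. Objects attached to a second module are marked with a tilde. The symbol $\dagger$ denotes the adjoint taken with respect to the standard inner product on coordinate spaces.

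\begin{Lemma}\label{loc}
\textup{(a)} The natural map $\cQ\to\cF_w/\mm_w^N\cF_w$ is onto, and its kernel is the orthogonal complement of $\cQ_w^N$.

\textup{(b)} Suppose that $\cF_w/\mm_w^N\cF_w$ and $\tilde\cF_w/\mm_w^N\tilde\cF_w$ are both the quotient $R^r$ of $\cO_w^r$, where $R$ is a quotient ring of $\cO_w$. Then $\cQ_w^N\cong\tQ_w^N$ if and only if there is $\Psi\in GL_r(R)$ such that
$$
\tilde K(z,z')=\Psi(z)K(z,z')\Psi(z')^\dagger
$$
as matrices over $R\otimes\overline R$.
\end{Lemma}

\begin{proof}
The image of $\cM_0$ in $(\cO_w/\mm_w^N)^r$ is invariant under polynomials, hence under $\cO_w$. It is therefore the image of the sheaf generated by $\cM_0$, and (a) follows.

For (b), let $\tau:\cM\to R^r$ be the natural surjection, and fix a basis of $R$. The coefficients of the image of $K$ are the entries of $\tau\tau^\dagger$, which is the inverse of the Gram matrix of the quotient norm. The module automorphisms of $R^r$ are the elements of $GL_r(R)$, and the displayed identity says that $\Psi$ is an isometry.
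\end{proof}

By (a), the property of being carried by $\sum k_i\cZ_i$ is unaffected by passing to an equivalent norm or by tensoring with $\C^r$.

\section{Jet bundles relative to an analytic set}

\subsection{}
We adapt the jet construction of \cite{DMV}. Fix an irreducible $\cZ$ of dimension $d$ and an integer $k\geq1$. Near a regular point, after permuting the coordinates, we may write $z=(x,z'')$ with $x\in\C^d$, so that $\cZ$ is a graph $z''=\phi(x)$. Put $t=z''-\phi(x)$.

The sheaves $\cF/(t)^k\cF$ and $\cF/(t)\cF$ are coherent over the holomorphic functions of $x$. A \emph{chart} is a piece $Y$ of the graph, lying over a ball, on which both are free. We identify $Y$ with that ball. Every non-empty open subset of $\cZ$ contains a chart common to two given modules.

On a chart, the two sheaves are the sheaves of sections of holomorphic vector bundles $J$ and $E$, and $E$ has rank at most $r$. Multiplication by $t$ gives a commuting tuple $T$ of holomorphic endomorphisms of $J$, with $T^\alpha=0$ for $|\alpha|\ge k$. There is a holomorphic surjection $\pi:J\to E$ whose kernel is the sum of the ranges of the $T_j$. A function $f\in\cA$ acts on $J$ as $f(x,\phi(x)+T)$, a polynomial in $T$ with holomorphic coefficients.

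Each $q\in\cQ$ defines a section $w\mapsto\gamma(w)q$ of $J$. In a frame it is a combination, with holomorphic coefficients, of the derivatives $\partial_t^\alpha q$, $|\alpha|<k$. So $\gamma(w):\cQ\to J_w$ is bounded and holomorphic in $w$. It is onto by Lemma \ref{loc}. Put $\gamma_0=\pi\gamma$, and give the fibres of $J$ and $E$ the quotient norms. In holomorphic frames the metrics are $G^{-1}$ and $G_0^{-1}$, where
$$
G=\gamma\gamma^\dagger,\qquad G_0=\gamma_0\gamma_0^\dagger.
$$
The orthogonal lift $\iota=\pi^*:E\to J$ is smooth, and
\begin{equation}\label{iota}
\iota=\gamma\gamma_0^\dagger G_0^{-1},\qquad \gamma^*=\gamma^\dagger G^{-1}.
\end{equation}
Put $\iota_\alpha=T^\alpha\iota$. Since $T$ is nilpotent, the ranges of the $\iota_\alpha$, $|\alpha|<k$, span $J$. The endomorphisms of $E$ that appear in Theorem \ref{geom} are
\begin{equation}\label{AB}
A_{\alpha\beta}=\iota_\beta^*\iota_\alpha,\qquad B_{\alpha l}=\iota_\alpha^*\,\db_l\iota\qquad(|\alpha|,|\beta|<k,\ 1\le l\le d).
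\end{equation}
The $A_{\alpha\beta}$ record the nilpotent action on a fibre. The $B_{\alpha l}$ record the second fundamental form of $\ker\pi$ in $J$. They play the roles of the transverse curvature and the angle invariant of \cite{DM}; related tensors occur in \cite{LCD,LC,Deb}.

\subsection{}\label{carried}
For $w\in Y$, let $\mathfrak n_w$ be the ideal generated by the functions $x_j-x_j(w)$. Then
\begin{equation}\label{ideals}
(t)^k\subseteq\mm_w^k,\qquad \mm_w^{k+n}\subseteq(t)^k+\mathfrak n_w^{n+1}\quad(n\ge0).
\end{equation}
By Lemma \ref{loc}, it follows that $\gamma(\cdot)q$ vanishes on an open set $U\subseteq Y$ exactly when $q\perp\cQ_w^k$ for all $w\in U$. Hence the space
$$
\cQ_Y=[\,\cQ_w^k:w\in Y\,]=\{q:\gamma(\cdot)q\equiv0\}^\perp
$$
does not change when $Y$ is shrunk.

Let $\cQ_w^{[n]}$ be the orthogonal complement of the set of $q$ for which $\gamma(\cdot)q$ vanishes to order $n+1$ at $w$. These spaces are finite dimensional modules. They increase with $n$, and their union is dense in $\cQ_Y$. Algebraically $\cQ_w^{[n]}$ is $\cF_w/((t)^k+\mathfrak n_w^{n+1})\cF_w$, and so
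\begin{equation}\label{nested}
\cQ_w^{[n]}=\cQ_w^{[n']}\ominus\mathfrak n_w^{n+1}\cQ_w^{[n']}\qquad(n\le n').
\end{equation}
If $\cZ$ is a point $w$, all these spaces equal $\cQ_w^k$.

We can now check the two examples of Section 2. Suppose that $q\perp\cQ_w^{k_i}$ for all $w\in U_i$ and all $i$. In case (a), the derivatives of $q$ of order less than $k_i$ vanish on $U_i$, hence on $\cZ_i$. In case (b), $\cO^r/\cN_i$ is a quotient of $\cF/(t)^{k_i}\cF$ near a chart inside $U_i$, so the class of $q$ in $\cO^r/\cN_i$ vanishes on that chart. Its support is then a proper analytic subset of $\cZ_i$, and it is empty because there are no embedded components. In both cases $q\in\cM_0$, so $q=0$.

\section{Second fundamental forms and rigidity}

This section is independent of operator theory. Its purpose is to prove the following.

\begin{Theorem}\label{rigid}
If two systems of rank at most $r$ agree to order $s(r)$ at each point of $Y$, then they are equivalent over some non-empty open subset of $Y$.
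\end{Theorem}

For line bundles the $S_\lambda$ are scalars, and equality of curvatures gives local equivalence. So we assume that $s=s(r)\ge1$. The rank is then at most $2s$.

We shall replace $Y$ by a smaller ball finitely many times, usually without comment. In particular, the common kernel of a family of bundle maps may be treated as a smooth sub-bundle, by working near a point where its dimension is least. Likewise, a smooth bundle of $*$-algebras may be assumed to have smooth minimal central projections.

\subsection{}
The maps intertwining the derivatives of type $(s,s)$ form a sub-bundle of $\operatorname{Hom}(E,\tilde E)$. It has an invertible section $C$, and $C(C^*C)^{-1/2}$ is a smooth unitary section. Use this to identify $\tilde E$ with $E$. We then have two unitary connections $D$ and $\tilde D=D+\theta$ on $E$, where
$$
\theta=\sum_i(a_i\,dx_i-a_i^*\,d\bar x_i).
$$
They have the same derivatives of type $(s,s)$, and in particular the same curvature.

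Let $\cC_{a,b}\subseteq\End(E)$ be the commutant of the $D$-derivatives of type $(a,b)$, and put $\cG_j=\cC_{j,j}$. Since $\cC_{a,b}^*=\cC_{b,a}$, the $\cG_j$ form a decreasing chain of bundles of $*$-algebras. For a section $c$ of $\cC_{a,b}$,
\begin{equation}\label{step}
\begin{aligned}
c\in\cC_{a+1,b}&\iff\nabla_ic\in\cC_{a,b}\text{ for all }i,\\
c\in\cC_{a,b+1}&\iff\bn_ic\in\cC_{a,b}\text{ for all }i.
\end{aligned}
\end{equation}
Indeed, $[\nabla_ic,X]=-[c,\nabla_iX]$ if $X$ has type $(a,b)$. Also, in a derivative of type $(a+1,b)$, moving the outermost $\nabla_i$ to the front produces only commutators of derivatives of type $(a,b)$. This proves the first line, and the second is its adjoint. Consequently a section $c$ of $\cG_j$ lies in $\cG_{j+1}$ exactly when all $\nabla_ic$, $\bn_lc$ and $\bn_l\nabla_ic$ lie in $\cG_j$.

If $X$ has type $(s-1,s)$, then $\nabla_iX=\tilde\nabla_iX$, so $[a_i,X]=0$. By \eqref{step},
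\begin{equation}\label{ai}
a_i\in\cG_{s-1},\qquad\bn_la_i\in\cG_{s-1}.
\end{equation}

By a \emph{gauge change} we mean the replacement of $\tilde D$ by $u^{-1}\tilde Du$, where $u$ is a unitary section of $\cG_0$. This preserves the equality of curvatures. It suffices to reach $\theta=0$ by gauge changes. Their product then commutes with the $S_\lambda$ and intertwines the two connections, and hence the two holomorphic structures.

\subsection{}
A \emph{block of level $j$} is a minimal central projection $e$ of $\cG_j$. Its \emph{size} $\sigma(e)$ is defined by $e\cG_j\cong M_{\sigma(e)}(\C)$. Its rank is $\sigma(e)\nu(e)$ for an integer $\nu(e)$. We call $e$ \emph{full} if $\nu(e)=1$, that is, if $e\cG_j=\End(eE)$. We call it \emph{stable} if $e\cG_j$ is invariant under $D$.

If $e'$ is a block of level $j+1$ with $ee'\ne0$, then $e$ is a \emph{parent} of $e'$ and $e'$ is a \emph{child} of $e$. Let $\mu(e,e')$ be the multiplicities of the inclusion $\cG_{j+1}\subseteq\cG_j$. Then
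\begin{equation}\label{mult}
\sigma(e)=\sum_{e'}\mu(e,e')\sigma(e'),\qquad\nu(e')=\sum_e\mu(e,e')\nu(e).
\end{equation}
In particular, a full block of positive level has a single parent, which is full.

\begin{Lemma}\label{stable}
\textup{(a)} A stable block is parallel, and is a stable block of the next level. A parallel full block is stable.

\textup{(b)} An unstable block of level $j+1$ has a parent of strictly larger size.
\end{Lemma}

\begin{proof}
A derivative of a projection $g$ is off-diagonal with respect to $g$. So if $g$ is central in $\cG_j$ and all $\nabla_ig$ lie in $\cG_j$, then $\nabla_ig=0$. Taking adjoints, $g$ is parallel. Together with \eqref{step} this gives (a).

For (b), suppose that every parent of $e'$ has size $\sigma(e')$. By \eqref{mult}, $e'$ is the sum of its parents. Thus it is central in $\cG_j$, and therefore parallel. Moreover $e'\cG_j$ is the tensor product of the matrix algebra $e'\cG_{j+1}$ and the commutative algebra spanned by the parents. The intermediate algebra $e'\cC_{j+1,j}$ is therefore generated by $e'\cG_{j+1}$ and the sums of parents that it contains.

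After shrinking $Y$, each non-zero sum $g$ of parents lies in $\cC_{j+1,j}$ everywhere or nowhere. In the first case $\nabla_ig\in\cG_j$, so $g$ is parallel. Then $g$ is a central projection of $\cG_{j+1}$, so $g=e'$. Hence $e'\cC_{j+1,j}=e'\cG_{j+1}$. By \eqref{step}, $e'\cG_{j+1}$ is invariant under the $\bn_l$, and by taking adjoints it is invariant under the $\nabla_l$. So $e'$ is stable.
\end{proof}

A \emph{tail} is a full block of positive level whose rank is one less than that of its parent.

\begin{Lemma}\label{tail}
A full block has at most one full child. Let $e'$ be a tail with parent $e$, and write $F'=e'E$ and $eE=F'\oplus L$. Then:
\begin{enumerate}
\item[(a)] $F'$ is invariant under all the $\bn_l$, or under all the $\nabla_l$;
\item[(b)] the first derivatives of sections of $F'$ lie in $F'\oplus L$, and $L$ lies in the range of a non-full block of size one, of the same level as $e'$;
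\item[(c)] if the block in \textup{(b)} is stable, so is $e'$;
\item[(d)] each child of $e'$ is stable, or a tail, or non-full of size one.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e$ be any full block of level $j$, and put $F=eE$. Define sub-bundles by
\begin{gather*}
F^{10}=\{f\in F:\nabla_if\in F\ \forall i\},\qquad F^{01}=\{f\in F:\bn_if\in F\ \forall i\},\\
F^+=\{f\in F^{10}:\bn_lf\in F^{10}\ \forall l\}.
\end{gather*}
These are kernels of second fundamental forms. The curvature preserves $F$. So a section $f$ of $F$ lies in $F^+$ exactly when all $\nabla_if$, $\bn_lf$, $\nabla_i\bn_lf$ and $\bn_l\nabla_if$ lie in $F$. This condition is symmetric in $\nabla$ and $\bn$.

Let $g$ be a full child of $e$. Then $g\le e$, and $\nabla_ig$, $\bn_lg$, $\bn_l\nabla_ig$ lie in $\cG_j$ and so preserve $F$. Differentiating $f=gf$ shows that $gE\subseteq F^+$. Conversely, the Leibniz rule applied to rank one operators gives $\End(F^+)\subseteq\cG_{j+1}$. So $F^+$, if non-zero, lies in the range of a single full child. Thus $e$ has no full child if $F^+=0$, and otherwise has exactly one, with range $F^+$.

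Now let $e'$ be a tail, so that $F'=F^+$ has corank one in $F$. Then $F$ is not parallel, and by symmetry we may assume $F^{10}\ne F$. It follows that $F^{10}=F'$. By the definition of $F^+$, the bundle $F'$ is invariant under the $\bn_l$. This proves (a).

By \eqref{mult}, $e$ has exactly one other child. That child has size one, and it is not full by uniqueness. This gives (b). If that child is parallel, the derivatives of sections of $F'$ are orthogonal to $L$. Then $F'$ is parallel, which gives (c).

For (d), let $\delta_i:F'\to L$ and $\beta_i:L\to F^\perp$ be the components of $\nabla_i$. The $F^\perp$ component of $\nabla_i\nabla_lf=\nabla_l\nabla_if$, for $f\in F'$, gives $\beta_i\delta_l=\beta_l\delta_i$. Some $\beta_i$ is non-zero, hence injective on the line $L$. For this $i$ we get $\ker\delta_i\subseteq\ker\delta_l$ for all $l$. Since $F'$ is $\bn$-invariant, $(F')^+=\bigcap_l\ker\delta_l$, and this has corank at most one in $F'$. If the corank is zero, $e'$ is stable. If it is one, the full child of $e'$, if any, is a tail, and the remaining child has size one by \eqref{mult}.
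\end{proof}

Call a block \emph{active} if it is neither stable nor a tail. The next proposition is where the rank is halved.

\begin{Proposition}\label{count}
Every active block of level $s-1$ has size one.
\end{Proposition}

\begin{proof}
Let $\Sigma_j$ be the sum of the sizes of the active full blocks of level $j$. Let $\Lambda_j$ be the largest size of an active non-full block of level $j$, or zero if there is none. We make two observations.

(A) \emph{If $\Lambda_j=0$, the number of active blocks of level $j$ is not one.} In this case all non-full blocks are stable, and hence so are all tails, by Lemma \ref{tail}(c). A single active block would be full and parallel, hence stable.

(B) \emph{If $\Sigma_{j+1}>0$, then $\Sigma_{j+1}\le\Sigma_j-2$.} By Lemmas \ref{stable}(a) and \ref{tail}(d), the parent of an active full block is active and full. The block is the only full child of that parent. Its rank cannot equal the parent's, by Lemma \ref{stable}(b), and cannot be one less, since it is not a tail.

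We claim that
\begin{equation}\label{potential}
\Sigma_j+\Lambda_j\le2(s-j),\qquad\Lambda_j\le s-j\qquad(0\le j\le s-1).
\end{equation}
For $j=0$ this follows from $\Sigma_0+2\Lambda_0\le2s$. Assume it for $j$, where $n=s-j\ge2$, and put $\sigma=\Lambda_{j+1}$. We must show that $\sigma\le n-1$ and $\Sigma_{j+1}+\sigma\le2n-2$. If $\sigma=0$, this follows from (B).

Suppose that $\sigma=1$. We may assume $\Sigma_{j+1}>0$. If $\Lambda_j\ge1$, then (B) gives $\Sigma_{j+1}\le2n-3$. If $\Lambda_j=0$, there are at least two active full blocks of level $j$, by (A). In passing from $\Sigma_j$ to $\Sigma_{j+1}$, one of them loses at least two and another at least one. Again $\Sigma_{j+1}\le2n-3$.

Suppose that $\sigma\ge2$, and let $e'$ be an active non-full block of level $j+1$ and size $\sigma$. Its parents are active, by Lemmas \ref{stable}(a) and \ref{tail}(d). One of them, say $e$, has size greater than $\sigma$.

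First assume that some parent is not full, so that $\sigma\le\Lambda_j$. If $\sigma<\Lambda_j$, then $\sigma\le n-1$. If $\sigma=\Lambda_j$, then $e$ is full, so $2\sigma+1\le\Sigma_j+\Lambda_j\le2n$ and again $\sigma\le n-1$. By (B),
$$
\Sigma_{j+1}+\sigma\le\max\{\sigma,\ \Sigma_j-2+\Lambda_j\}\le2n-2.
$$

Now assume that all parents are full. The block $e'$ has rank at least $2\sigma$. It is orthogonal to the active full blocks of level $j+1$, and it lies with them under the sum of the active full blocks of level $j$. Hence
$$
\Sigma_{j+1}+2\sigma\le\Sigma_j\le2n.
$$
This gives $\Sigma_{j+1}+\sigma\le2n-2$ and $\sigma\le n$. If $\sigma=n$, then $\Sigma_j=2\sigma$, $\Lambda_j=0$, and $e'$ is the sum of all the active blocks of level $j$. By \eqref{mult} their sizes are multiples of $\sigma$. So $e$ has size $2\sigma$ and is the only one, contrary to (A). This proves \eqref{potential}.

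At level $s-1$ we have $\Sigma_{s-1}+\Lambda_{s-1}\le2$ and $\Lambda_{s-1}\le1$. An active block of size greater than one would be full and would be the only active block. This is excluded by (A).
\end{proof}

\subsection{}
We now remove $\theta$. For a smooth projection $e$, with $e^\perp=1-e$, we shall use the Gauss equation
\begin{equation}\label{gauss}
e\cK_{il}e=\cK^e_{il}+e\circ\nabla_i\circ e^\perp\circ\bn_l\circ e-e\circ\bn_l\circ e^\perp\circ\nabla_i\circ e,
\end{equation}
where $\cK^e$ is the curvature of the compression of $D$ to $eE$.

\begin{Lemma}\label{flat}
Let $\cB\subseteq\cG_0$ be a $D$-invariant bundle of $*$-algebras with unit $e$. Suppose that $\theta$ commutes with $e$ and that $e\theta$ has coefficients in $\cB$. Then a gauge change equal to the identity on $e^\perp E$ makes $e\theta=0$ and leaves $e^\perp\theta$ unchanged.
\end{Lemma}

\begin{proof}
The projection $e$ is parallel for both connections. The connection $c\mapsto\tilde D\circ c-c\circ D$ preserves $\cB$. Its curvature $c\mapsto[\cK,c]$ vanishes there. Let $u$ be the parallel section that equals $e$ at one point. Then $u^*u$ is $D$-parallel and so equals $e$. The required gauge change is $u+e^\perp$.
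\end{proof}

\begin{Lemma}\label{frenet}
Let $F$ and $V$ be orthogonal sub-bundles such that $\End(F)\subseteq\cG_0$ and the first derivatives of sections of $F$ lie in $F\oplus V$. Suppose that $F$ is invariant under all the $\bn_l$, or under all the $\nabla_l$. Suppose also that $\theta$ preserves $F$ and vanishes on $V$. Then a gauge change equal to the identity on $F^\perp$ makes $\theta$ vanish on $F$ and leaves it unchanged on $F^\perp$.
\end{Lemma}

\begin{proof}
By symmetry we may take $F$ to be $\bn$-invariant. We use induction on its rank. Let $\beta_i:F\to F^\perp$ be the component of $\nabla_i$; its range lies in $V$. Put $F'=\bigcap_i\ker\beta_i$ and $L=F\ominus F'$. If $F'=F$, then $F$ is parallel and Lemma \ref{flat} applies. So let $F'\ne F$.

Equality of the two curvatures reads
$$
\nabla_ia_l^*+\bn_la_i+[a_i,a_l^*]=0.
$$
The last two terms preserve $F$. So the component from $F$ to $F^\perp$ gives $\beta_ia_l^*=a_l^*\beta_i$, and this is zero because $a_l^*$ vanishes on $V$. Thus $a_l^*F\subseteq F'$. In particular, the compressions of $D$ and $\tilde D$ to $L$ coincide.

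For $f\in F'$ we have $\nabla_i\bn_lf=\bn_l\nabla_if+\cK_{il}f\in F$. So $F'$ is invariant under $\bn_l$, and also under $\bn_l-a_l^*$. Let $\delta_i,\tilde\delta_i:F'\to L$ be the components of $\nabla_i$ and $\tilde\nabla_i$. Apply \eqref{gauss} to $L$ for both connections. The terms passing through $F^\perp$ are the same for both, and we obtain
$$
\delta_i\delta_l^*=\tilde\delta_i\tilde\delta_l^*\qquad\text{for all }i,l.
$$
After shrinking $Y$ to make the ranks constant, we find a smooth unitary $u$ of $F'$ with $u\delta_l^*=\tilde\delta_l^*$ for all $l$.

Extend $u$ by the identity and make this gauge change. The components of the two connections between $F'$ and $L$ now agree. Those between $F'$ and $F^\perp$ are still zero. Hence the new $\theta$ preserves $F'$, vanishes on $V\oplus L$, and is unchanged on $F^\perp$. The induction hypothesis applies to $F'$ and $V\oplus L$.
\end{proof}

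\begin{proof}[Proof of Theorem \ref{rigid}]
Decompose $E$ by the blocks of level $s-1$. By \eqref{ai}, $\theta$ is block diagonal, so $D$ and $\tilde D$ have the same off-diagonal components. We may assume that the component between any two blocks vanishes everywhere or nowhere. In the second case we call the blocks \emph{linked}. A stable block is linked to no other. An unstable tail is linked to exactly one block, which is active, by Lemma \ref{tail}(b),(c).

By Proposition \ref{count}, $\theta$ acts on each active block $e$ as an imaginary scalar form
$$
\theta_e=\sum_i(a_{i,e}\,dx_i-\bar a_{i,e}\,d\bar x_i).
$$
If $e\ne e'$ are active, then \eqref{ai} gives
$$
0=e'(\bn_la_i)e=(a_{i,e}-a_{i,e'})\,e'\circ\bn_l\circ e.
$$
The same holds with $e$ and $e'$ exchanged, and $e'\circ\nabla_l\circ e=-(e\circ\bn_l\circ e')^*$. Hence $\theta_e=\theta_{e'}$ whenever $e$ and $e'$ are linked.

By \eqref{gauss}, the two compressed connections on $eE$ have the same curvature, so $d\theta_e=0$. Write $\theta_e=d\chi_e$, where all the $\chi_e$ vanish at one fixed point. Let $u$ be $\exp(-\chi_e)$ on the active block $e$ and on the tails linked to it, and the identity on the stable blocks. Since $u$ takes the same value on linked blocks, this gauge change does not alter the off-diagonal components. It makes $\theta$ vanish on the sum $V$ of the ranges of the active blocks.

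Lemma \ref{flat} now removes $\theta$ on each stable block. Lemma \ref{frenet}, which applies by Lemma \ref{tail}, removes it on each unstable tail. Thus $\theta=0$.
\end{proof}

\section{Equivalence of jet bundles}

\subsection{}
To treat several components, we prove the basic equivalence with auxiliary operators included. Fix $\cZ$ of positive dimension, an integer $k$, and a chart $Y$ for both $\cQ$ and $\tQ$. Put $s=s(r)$ and $N=N(r,k)$.

Let $(X_\lambda)$ and $(\tilde X_\lambda)$ be families of bounded operators on $\cQ$ and $\tQ$. Enlarge the system \eqref{AB} by the endomorphisms
$$
\iota_\beta^*\gamma X_\lambda\gamma^*\iota_\alpha,
$$
and do the same for $\tQ$.

\begin{Lemma}\label{pointwise}
Let $w\in Y$. Suppose that an isomorphism $V:\cQ_w^N\to\tQ_w^N$ intertwines the compressions of $X_\lambda$ and $\tilde X_\lambda$ for all $\lambda$. Then the enlarged systems agree to order $s$ at $w$.
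\end{Lemma}

\begin{proof}
By Lemma \ref{loc}, $V$ is an $\cO_w$-linear bijection from $\cF_w/\mm_w^N\cF_w$ to $\tilde\cF_w/\mm_w^N\tilde\cF_w$. Since $N\ge k+s$ and $N\ge s+2$, we have, as in \eqref{ideals},
$$
\mm_w^N\subseteq(t)^k+\mathfrak n_w^{s+1},\qquad\mm_w^N\subseteq(t)+\mathfrak n_w^{s+2}.
$$
So $V$ induces isomorphisms, linear over functions of $x$, from the $s$-jets of sections of $J$ to those of $\tilde J$, and from the $(s+1)$-jets of sections of $E$ to those of $\tilde E$. Choose holomorphic frames near $w$ that correspond under these isomorphisms.

In these frames the Taylor series of $T$ and $\tilde T$ at $w$ agree through degree $s$. Consider the Taylor coefficients of $\gamma$ of degree at most $s$, and those of $\gamma_0$ of degree at most $s+1$. They vanish on the orthogonal complement of $\cQ_w^N$, and $V$ carries them to the corresponding coefficients of $\tilde\gamma$ and $\tilde\gamma_0$. It follows that the Taylor series in $(x,\bar x)$ of the following matrices agree with those of their counterparts:
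\begin{itemize}
\item $G$ and $\gamma X_\lambda\gamma^\dagger$, through bidegree $(s,s)$;
\item $\gamma\gamma_0^\dagger$, through bidegree $(s,s+1)$;
\item $G_0$, through bidegree $(s+1,s+1)$.
\end{itemize}
By \eqref{iota}, the series of $\iota$ and $\db_l\iota$ agree with their counterparts through bidegree $(s,s)$. So do those of all the endomorphisms of the system and their adjoints, of the connection matrix $G_0\,\partial(G_0^{-1})$, and of the curvature. Therefore the identification of the frames of $E$ and $\tilde E$ is unitary at $w$ and intertwines the derivatives of type $(s,s)$ there.
\end{proof}

\begin{Proposition}\label{component}
Suppose that the enlarged systems agree to order $s$ at each point of $Y$. Then there is an isomorphism $U:\cQ_Y\to\tQ_Y$ which intertwines the compressions of $X_\lambda$ and $\tilde X_\lambda$. It maps $\cQ_w^{[n]}$ onto $\tQ_w^{[n]}$ for all $w\in Y$ and $n\ge0$.
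\end{Proposition}

\begin{proof}
Theorem \ref{rigid} gives an equivalence $u:E\to\tilde E$ over a ball $Y'\subseteq Y$. Since $u$ intertwines the $A_{\alpha\beta}$, the rule
$$
\Phi(\iota_\alpha v)=\tilde\iota_\alpha uv
$$
defines a smooth unitary $\Phi:J\to\tilde J$ over $Y'$, and $\Phi T=\tilde T\Phi$. Since $u$ intertwines the $B_{\alpha l}$, we have $\Phi\,\db_l\iota=(\db_l\tilde\iota)u$. For a holomorphic section $v$ of $E$ it follows that
$$
\db_l(\Phi\,\iota_\alpha v)=\tilde T^\alpha(\db_l\tilde\iota)uv=\Phi\,\db_l(\iota_\alpha v).
$$
Thus $\Phi$ is holomorphic. The added endomorphisms give $\tilde\gamma\tilde X_\lambda\tilde\gamma^*=\Phi\gamma X_\lambda\gamma^*\Phi^*$, and the same identity holds for the identity operators.

We finish with the usual polarization argument \cite{Cal,CD,CS}. Writing these identities in frames and polarizing, we get
$$
\tilde\gamma(x)\tilde X\tilde\gamma(y)^\dagger=\Phi(x)\gamma(x)X\gamma(y)^\dagger\Phi(y)^\dagger\qquad(x,y\in Y'),
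$$
for $(X,\tilde X)=(I,I)$ and for $(X,\tilde X)=(X_\lambda,\tilde X_\lambda)$. Hence the rule
$$
\gamma(y)^\dagger\Phi(y)^\dagger v\longmapsto\tilde\gamma(y)^\dagger v
$$
extends to a unitary $U:\cQ_Y\to\tQ_Y$ that intertwines the compressions. It satisfies $\tilde\gamma U=\Phi\gamma$ on $\cQ_Y$. It is a module map, because $\Phi$ intertwines the actions of $\cA$ on $J$ and $\tilde J$.

It remains to consider points of $Y$ outside $Y'$. Choose a holomorphic right inverse $\kappa$ of $\gamma|_{\cQ_Y}$ on a neighbourhood of any point of $Y$. The stacked operator $\binom{\gamma}{\tilde\gamma U}$ on $\cQ_Y$ has rank equal to that of $J$ on $Y'$. By the identity theorem applied to its minors, the same is true on $Y$. So $\tilde\gamma U\kappa$ extends $\Phi$ holomorphically to $Y$, with $\tilde\gamma U=\Phi\gamma$. The extension is onto, hence invertible. Therefore $U$ preserves orders of vanishing at every $w\in Y$, which gives the last assertion.
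\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
That (i) implies (ii) is clear. Taking the auxiliary families to be empty, Lemma \ref{pointwise} shows that (ii) implies (iii). Proposition \ref{component} shows that (iii) implies (i), because $\cQ_Y=\cQ$ and $\tQ_Y=\tQ$.
\end{proof}

\subsection{}
For several components, we raise the order on one component at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is clear. For sufficiency, choose pairwise disjoint charts $Y_i\subseteq\cZ_i$, common to both modules, whose product lies in the given open set. For $0\le j\le p$, let $(P_j)$ be the statement that
$$
\sum_{i\le j}\cQ_{w_i}^{[n]}+\sum_{i>j}\cQ_{w_i}^{N_i}\ \cong\ \sum_{i\le j}\tQ_{w_i}^{[n]}+\sum_{i>j}\tQ_{w_i}^{N_i}
$$
for all $n$ and all $w_i\in Y_i$. Such an isomorphism respects the summands, since they are generalized eigenspaces for distinct joint eigenvalues. The hypothesis is $(P_0)$.

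Assume $(P_{j-1})$. If $\cZ_j$ is a point, $(P_j)$ follows by restriction. Otherwise, fix $n$ and the points $w_i$, $i\ne j$. Let $H_i$, $i\ne j$, be the corresponding summands, and let $H$ be their sum. Let $\mathfrak B$ be the free unital $*$-algebra on symbols $b_{i,f}$, where $i\ne j$ and $f\in\cA$. Represent it on $\cQ$ by
$$
\rho(b_{i,f})=M_f^*P_{H_i},
$$
and define $\tilde\rho$ on $\tQ$ in the same way. Every closed subspace containing $H$ reduces $\rho$.

For each $w\in Y_j$, the isomorphism $H+\cQ_w^{N_j}\to\tilde H+\tQ_w^{N_j}$ intertwines $\rho$ and $\tilde\rho$. This has two consequences. The representations on $H$ and $\tilde H$ are unitarily equivalent. Also, Lemma \ref{pointwise} applies at each $w\in Y_j$ to the families $\rho(b)$ and $\tilde\rho(b)$, $b\in\mathfrak B$. Let $U:\cQ_{Y_j}\to\tQ_{Y_j}$ be the isomorphism provided by Proposition \ref{component}.

Fix $w_j\in Y_j$, and put $L=\cQ_{w_j}^{[n]}$ and $L'=[\rho(\mathfrak B)L]\subseteq H+L$. Since $U$ intertwines the compressions of all the $\rho(b)$, the rule $\rho(b)q\mapsto\tilde\rho(b)Uq$ defines a unitary intertwiner $L'\to\tilde L'$ extending $U|_L$. A single polynomial expresses $P_H$ in terms of $\sum P_{H_i}$ and $P_{\tilde H}$ in terms of $\sum P_{\tilde H_i}$. So $P_HL'\subseteq L'$, and the intertwiner maps $P_HL'$ onto $P_{\tilde H}\tilde L'$.

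By cancellation for finite dimensional $*$-representations, the representations on $H\ominus P_HL'$ and $\tilde H\ominus P_{\tilde H}\tilde L'$ are unitarily equivalent. Since
$$
H+L=L'\oplus(H\ominus P_HL'),
$$
we obtain a unitary $H+L\to\tilde H+\tilde L$ which extends $U|_L$ and intertwines $\rho$ and $\tilde\rho$. It intertwines the $M_f^*$ on $L$ and on each $H_i$, so it is a module map. This proves $(P_j)$.

Finally, fix the points $w_i$ and put $H^{(n)}=\sum_i\cQ_{w_i}^{[n]}$. By $(P_p)$ there are isomorphisms $U_n:H^{(n)}\to\tilde H^{(n)}$. By \eqref{nested}, $U_{n'}$ maps $H^{(n)}$ onto $\tilde H^{(n)}$ whenever $n'\ge n$. These spaces are finite dimensional, so a subsequence of $(U_{n'})$ converges on each of them. Their unions are dense in $\cQ$ and $\tQ$, because both modules are carried by $\sum k_i\cZ_i$. The limit extends to an isomorphism of $\cQ$ onto $\tQ$.
\end{proof}

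\section{Applications and Examples}

\subsection{}
We first recover the main theorem of \cite{DM}. Let $r=1$, and let the submodules consist of the functions vanishing to order $k$ on an irreducible $\cZ$. Put $\varrho(z)=K(z,z)$. If $k\ge2$, then $N(1,k)=k$, and Lemma \ref{loc}(b) applies with $R=\cO_w/\mm_w^k$. Taking logarithms, Theorem \ref{main} says that $\cQ\cong\tQ$ exactly when
$$
\partial^\alpha\db^\beta\log(\tilde\varrho/\varrho)=0\quad\text{on }\cZ,\qquad1\le|\alpha|,|\beta|\le k-1.
$$
For a smooth hypersurface, these equations include the equations $\mathcal D_k\log(\tilde\varrho/\varrho)=0$ of \cite{DM}, and follow from them by differentiation along $\cZ$. If $k=1$, then $J=E$, and the only invariant in Theorem \ref{geom} is the tangential curvature.

Taking instead $\cM_0=0$, $\cZ=\Omega$ and $k=1$, we obtain the sharp form of the Cowen--Douglas theorem.

\begin{Corollary}
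Let $r\ge2$ and $N=\lceil r/2\rceil+2$. Two commuting $m$-tuples $\mathbf T$ and $\tilde{\mathbf T}$ in ${\rm B}_r(\Omega)$ are unitarily equivalent if and only if their restrictions to
$$
\bigcap_{|\alpha|=N}\ker(\mathbf T-w)^\alpha\qquad\text{and}\qquad\bigcap_{|\alpha|=N}\ker(\tilde{\mathbf T}-w)^\alpha
$$
are unitarily equivalent for each $w$ in a non-empty open subset of $\Omega$. For every $m\ge1$ and $r\ge2$, the statement fails on the unit ball if $N$ is lowered.
\end{Corollary}

The last assertion is Theorem \ref{sharp} for the Bergman module of the ball, since the class ${\rm B}_r(\Omega)$ is invariant under similarity.

\subsection{}
The examples for Theorem \ref{sharp} come from two tridiagonal matrices that differ only in their last diagonal entry. Let $r\ge2$, let $v_1,\dots,v_r$ be the standard basis of $\C^r$, and put $v_0=v_{r+1}=0$. Define
$$
Wv_j=v_{j+1}-v_{j-1},\qquad\tilde W=W+i\,v_rv_r^\dagger,\qquad P=v_1v_1^\dagger.
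$$
The matrices $W$ and $\tilde W$ are skew-hermitian. Hence $P_j=(\ad W)^jP$ and $\tilde P_j=(\ad\tilde W)^jP$ are hermitian.

\begin{Lemma}\label{jacobi}
The result of applying to $P$ at most $r-1$ of the operations $\ad W$ and $\ad P$ is unchanged when $W$ is replaced by $\tilde W$. No unitary $U$ satisfies $UP_jU^\dagger=\tilde P_j$ for all $j\le r$.
\end{Lemma}

\begin{proof}
After $j$ operations we have a combination of the matrices $v_av_b^\dagger$ with $a+b\le j+2$. For $j\le r-2$ these commute with $v_rv_r^\dagger$. This proves the first assertion.

For $j\le r-1$, the vector $P_jv_1-v_{j+1}$ lies in the span of $v_1,\dots,v_j$. A unitary $U$ as in the statement commutes with $P_0,\dots,P_{r-1}$, and is therefore scalar. But $(\tilde P_r-P_r)v_1=iv_r\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $K_0$ be the kernel of $\cR$, and put $s=s(r)$. Choose a chart $Y$ for $\cR\ominus\cR_0$. Since $f\notin\cR_0$, the section of $J$ defined by $f$ is non-zero at some $w_0\in Y$. Put $\ell=x_1-x_1(w_0)$.

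If $C$ is a positive invertible operator on $\cR\otimes\C^r$, then $\langle C^{-1}h,h\rangle^{1/2}$ is an equivalent norm. Its kernel is ${\rm ev}_z\,C\,{\rm ev}_{z'}^*$. All our norms will be of this form, so the quotients are carried by $k\cZ$.

\smallskip
\emph{The case $k\ge2$.} Let $r\ge2$, and put $P(\xi)=e^{\xi W}Pe^{-\xi W}=\sum_j\xi^jP_j/j!$. Define
$$
K(z,z')=K_0(z,z')I+\epsilon f(z)\overline{f(z')}\,P\big(\ell(z)+\overline{\ell(z')}\big).
$$
This is the kernel given by the self-adjoint operator
$$
C=I+\epsilon\sum_{a,b\geq0}\frac{1}{a!\,b!}\,\big(\langle\,\cdot\,,f\ell^b\rangle f\ell^a\big)\otimes P_{a+b}.
$$
The series converges in norm, so $C$ is positive and invertible for small $\epsilon>0$. Define $\tilde K$ in the same way from $\tilde W$.

Let $w\in\cZ$ and $\xi_0=2\operatorname{Re}\ell(w)$. The matrix $U=e^{\xi_0\tilde W}e^{-\xi_0W}$ is unitary. By Lemma \ref{jacobi}, $\tilde P(\xi)-UP(\xi)U^\dagger$ is divisible by $(\xi-\xi_0)^r$. Substitute $\xi=\ell(z)+\overline{\ell(z')}$ and expand this power. Each term has degree at least $\lceil r/2\rceil=s$ in $\ell(z)-\ell(w)$ or in $\overline{\ell(z')-\ell(w)}$. Since $f\in\mm_w^{k-1}$, we have $\tilde K\equiv UKU^\dagger$ modulo $\mm_w^{k+s-1}$ and its conjugate. By Lemma \ref{loc}(b), the localizations of order $k+s-1=N(r,k)-1$ are isomorphic.

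Suppose that $\cQ\cong\tQ$. Apply Lemma \ref{loc}(b) at $w_0$ with order $k+r$, obtaining $\tilde K=\Psi K\Psi^\dagger$ over $R\otimes\overline R$. Put $z'=w_0$. Since $f(w_0)=0$ and $K_0(\cdot,w_0)$ is a unit, $\Psi$ is a constant unitary $U$. Therefore
$$
\sum_{a,b}\frac1{a!\,b!}\,(f\ell^a\otimes\overline{f\ell^b})\,(\tilde P_{a+b}-UP_{a+b}U^\dagger)=0.
$$
As $\ell$ is nilpotent in $R$, the non-zero elements among the $f\ell^a$ are linearly independent. By \eqref{ideals} and the choice of $w_0$, they include those with $a\le r$. Hence $\tilde P_j=UP_jU^\dagger$ for $j\le r$, contrary to Lemma \ref{jacobi}.

For $r=1$, take $K=K_0$ and $\tilde K=K_0+f(z)\overline{f(z')}$. The localizations of order $k-1$ coincide. The preceding argument shows that an isomorphism would force $f=0$ in $R$.

\smallskip
\emph{The case $k=1$.} Let $r\ge2$. On the trivial hermitian bundle of rank $r$ over the plane, with coordinate $\zeta=\xi+i\eta$, consider the unitary connection
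$$
D=d+(W+i\eta P)\,d\xi,
$$
and let $\tilde D$ be formed from $\tilde W$. Both have curvature $[\nabla,\bn]=P/2$. By Lemma \ref{jacobi}, their covariant derivatives of the curvature of total order at most $r-1$ are equal everywhere. These include the derivatives of type $(s-1,s-1)$. On the other hand, at the origin $\nabla_\xi^jP=P_j$ and $\tilde\nabla_\xi^jP=\tilde P_j$. So the two connections are not equivalent near the origin.

Let $\Gamma(u,v)$ be the entire, invertible solution of
$$
\partial_v\Gamma=-\big(\tfrac12W+\tfrac14(u-v)P\big)\Gamma,\qquad\Gamma(u,0)=I.
$$
The columns of $\Gamma(\zeta,\bar\zeta)$ form a holomorphic frame for $D$. Let $h$ be its Gram matrix. Then $h^{-1}=\sum c_{ab}\zeta^a\bar\zeta^b$, where the series is entire, $c_{00}=I$ and $c_{ab}^\dagger=c_{ba}$. For small $\epsilon>0$, the operator $\sum\epsilon^{a+b}M_\ell^aM_\ell^{*b}\otimes c_{ab}$ is positive and invertible. It gives the kernel
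$$
K(z,z')=K_0(z,z')\sum_{a,b}\epsilon^{a+b}c_{ab}\,\ell(z)^a\,\overline{\ell(z')}^{\,b}.
$$
Define $\tilde h$ and $\tilde K$ in the same way.

Fix a point $\zeta_0$. Change the holomorphic frames so that at $\zeta_0$ both equal the standard basis and all pure derivatives of the two Gram matrices vanish. In such frames, as in \cite[Proposition 2.18]{CD}, $\partial^{a+1}\db^{b+1}h(\zeta_0)$ equals $-\nabla^a\bn^b\cK(\zeta_0)$ plus a universal polynomial in derivatives of $h$ of lower bidegree. This follows by differentiating $\cK=-\db(h^{-1}\partial h)$. By induction, the two Gram matrices agree through bidegree $(s,s)$.

Thus, in the original frames, $\tilde h^{-1}$ and $\psi h^{-1}\psi^\dagger$ agree through bidegree $(s,s)$ at $\zeta_0$, for some invertible holomorphic $\psi$. Given $w\in\cZ$, take $\zeta_0=\epsilon\ell(w)$ and $\Psi=\psi(\epsilon\ell)$ in Lemma \ref{loc}(b). The localizations at $w$ of order $s+1=N(r,1)-1$ are isomorphic.

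The bundle $J=E$ of $\cR\ominus\cR_0$ is non-zero, so $\cR_0$ vanishes on $Y$. Hence the bundle $E$ of $\cQ$ is $Y\times\C^r$, with metric
$$
K(w,w)^{-1}=K_0(w,w)^{-1}h(\epsilon\ell(w)).
$$
An isomorphism $\cQ\to\tQ$ maps $\ker\gamma(w)=[\cA_w^1\cQ]$ onto $\ker\tilde\gamma(w)$, and so induces a holomorphic isometry $E\to\tilde E$ over $Y$. Cancel the common scalar factor and restrict to the $x_1$-line through $w_0$. This makes $D$ and $\tilde D$ equivalent near the origin, a contradiction.

For $r=1$, use $h^{-1}=1$ and $\tilde h^{-1}=e^{|\zeta|^2}$. The localizations of order one are isomorphic, while the curvatures differ.
\end{proof}

\subsection{}
Finally, we show that the simultaneous localizations in Theorem \ref{main} cannot be replaced by localizations at single points.

\begin{Proposition}\label{onepoint}
Let $I\subseteq\C[z]$ have two distinct associated primes whose zero sets meet $\Omega$. Let $\cR$ be quasi-free of rank one, and let $\cR_0$ consist of its elements that are sections of $I\cO$. For every $N$ there is an equivalent norm on $\cR$ that changes the isomorphism class of the quotient by $\cR_0$, but changes none of its localizations of order $N$.
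\end{Proposition}

\begin{proof}
Label the primes so that $\mathfrak p_1\not\subseteq\mathfrak p_2$, and write $\mathfrak p_1=(I:f)$ for a polynomial $f$. Choose zeros $w_1,w_2\in\Omega$ of $\mathfrak p_1,\mathfrak p_2$ respectively, and $h\in\mathfrak p_1$, with $h(w_2)=1$. We may increase $N$. So by Krull's intersection theorem we may assume that $f\notin I\cO_{w_1}+\mm_{w_1}^N$. Put $g=h^N$. For small real $\epsilon$, consider the norm with kernel
$$
K_0(z,z')+\epsilon\big(f(z)\overline{g(z')}+g(z)\overline{f(z')}\big).
$$
If $h(w)=0$, then $g\in\mm_w^N$. If $h(w)\ne0$, then $f\in I\cO_w$. By Lemma \ref{loc}(b), no localization of order $N$ depends on $\epsilon$.

Let $\delta$ be evaluation at $w_2$, and let $\lambda$ range over the functionals that factor through $\cO_{w_1}/(I\cO_{w_1}+\mm_{w_1}^N)$. Then $\lambda(g)=0$, $\delta(f)=0$ and $\delta(g)=1$. So the norms of $\lambda$ and $\delta$ do not depend on $\epsilon$, while
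$$
\langle\lambda,\delta\rangle_\epsilon=\langle\lambda,\delta\rangle_0+\epsilon\lambda(f).
$$
The squared cosine of the angle between $\cQ_{w_1}^N$ and $\cQ_{w_2}^1$ is thus a non-constant quadratic polynomial in $\epsilon$. This angle is an invariant of $\cQ$.
\end{proof}

\section{Some closing remarks}

\subsection{}
Some assumption that the quotient is carried inside $\Omega$ is unavoidable. If $\varphi$ is a singular inner function, every localization of $H^2\ominus\varphi H^2$ at a point of the open disc is zero.

\subsection{}
The proof of Theorem \ref{main} gives slightly more than was stated. On each component, $r$ may be replaced by any positive bound for the ranks of the bundles $E$ and $\tilde E$ there. On a component that is a point, the order $k_i$ is enough.

\subsection{}
Theorem \ref{sharp} shows that the function $N(r,k)$ is optimal, using one component and specially chosen norms. For a particular module a smaller order may do. We have also not determined the least number of points at which one must localize simultaneously for a given configuration of components. Theorem \ref{main} shows that $p$ points suffice, and Proposition \ref{onepoint} that one does not in general.

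\end{document}
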